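\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OO}{\mathcal O}
\newcommand{\Y}{\mathcal Y}
\newcommand{\A}{\mathbb A}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\norm}{\operatorname{N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\End}{\operatorname{End}}
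\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\kzxz}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4\end{smallmatrix}\right)}

\begin{document}

\title[Unit resultants of CM values]{Unit resultants of CM values and root numbers in weight six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the levels $N$ for which any two CM points of $X_0(N)$ with different CM fields meet modulo some prime. They are $N=1,2,3,4,5,6,8,9,12$. Equivalently, these are the levels at which no integral modular function has CM values, from two different fields, with resultant $\pm1$. There is no restriction on the orders or on the level structures. The case $N=1$ is due to Y.~Li. The nine levels are exactly those for which all newforms of weight $6$ and level dividing $N$ have root number $+1$.
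\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In 1985, Gross and Zagier \cite{GZ} factored the norm of the difference of two singular moduli. It is not visible from their formula that the factorization contains any prime at all. Answering a question of Masser, Habegger \cite{Ha} proved that at most finitely many singular moduli are units, and Bilu, Habegger and K\"uhne \cite{BHK} proved that none is. Li then settled the question for all differences.

\begin{theorem}[Li \cite{Li}]\label{theo:Li}
If $\tau_1$ and $\tau_2$ are CM points in the upper half plane, then $j(\tau_1)-j(\tau_2)$ is not an algebraic unit.
\end{theorem}

The same phenomenon can be observed in some higher levels. For instance, the Weber function $\omega_2(\tau)=2^{12}\Delta(2\tau)/\Delta(\tau)$ on $X_0(2)$ satisfies $j=(\omega_2+16)^3/\omega_2$, and has the CM values
$$
\omega_2=-16,\ 8,\ -1,\ 64 \qquad\text{above}\qquad j=0,\ 1728,\ -3375,\ 8000 .
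$$
Up to sign their differences are $24,15,80,9,56,65$. On $X_0(7)$ the situation changes. The points $j=0$ and $j=-3375$ are congruent modulo $3$ and $5$, but we will see that they have lifts to $X_0(7)$ which are not congruent modulo any prime. In this paper we find all levels at which the phenomenon persists.

Let $R_N$ be the ring of modular functions in $\Q(X_0(N))$ which are integral over $\Z[j]$. Then $\Y_0(N)=\operatorname{Spec}R_N$ is the coarse moduli scheme of elliptic curves $A$ with a cyclic subgroup scheme $C$ of order $N$ \cite[Chapter 8]{KM}. By a \emph{CM point} we mean a closed point $z$ of its generic fiber, that is, a Galois orbit of pairs $(A,C)$ over $\bar\Q$, such that $A$ has complex multiplication. Its \emph{CM field} is $\End(A)\otimes\Q$, and its \emph{discriminant} is that of the order $\End(A,C)$. We say that two CM points \emph{meet} if their Zariski closures in $\Y_0(N)$ intersect. For $\Psi\in R_N$, we put
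$$
\Res_\Psi(z_1,z_2)=\prod_{P_1\in z_1}\ \prod_{P_2\in z_2}\bigl(\Psi(P_1)-\Psi(P_2)\bigr)\in\Z .
$$

\begin{theorem}\label{theo:main}
The following conditions on a positive integer $N$ are equivalent.
\begin{enumerate}
\item $N\in\{1,2,3,4,5,6,8,9,12\}$.
\item Any two CM points of $\Y_0(N)$ with different CM fields meet.
\item One has $\Res_\Psi(z_1,z_2)\ne\pm1$ for all $\Psi\in R_N$ and all CM points $z_1,z_2$ with different CM fields.
\item Every newform of weight $6$, trivial character and level dividing $N$ has root number $+1$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:unit}
Let $N\in\{1,2,3,4,5,6,8,9,12\}$ and $\Psi\in R_N$. If $z_1$ and $z_2$ are CM points with coprime discriminants and $P_i\in z_i$, then $\Psi(P_1)-\Psi(P_2)$ is not a unit.
\end{corollary}

This applies for example to $\omega_2\in R_2$, to $16/\lambda(2\tau)\in R_4$, and to $j(3\tau)^{1/3}\in R_9$. The main step in the proof is the following statement, which holds at every level.

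\begin{theorem}\label{theo:criterion}
Let $z_1$ and $z_2$ be CM points of $\Y_0(N)$ with different CM fields $K_1$ and $K_2$, and let $\chi_i$ be the quadratic character of $K_i$. Assume that every prime dividing $N$ splits in $K_1$ or in $K_2$, and that $z_1$ and $z_2$ do not meet. Then there is a newform $f$ of weight $6$, trivial character and level dividing $N$, with root number $-1$, such that
$$
L(f\otimes\chi_1,3)\,L(f\otimes\chi_2,3)\ne0 .
$$
\end{theorem}

Gross, Kohnen and Zagier \cite{GKZ} computed the intersection of Heegner divisors of coprime discriminants on $X_0(N)$. Yang and Yin \cite{YY} obtained the factorization formula for $\omega_2$ by treating a pair of CM points with level structure as a big CM point in the sense of Bruinier, Kudla and Yang \cite{BKY}, and we use their description of such a pair. Further factorization formulas are known for $\lambda$ \cite{YYY}, for the Weber class invariants \cite{LY}, and on Shimura curves \cite{Cr,Da}. The idea that positivity forces such a factorization to be nonempty is Li's. His proof rests on an identity for higher Green functions, going back to \cite{GZ}, which holds because there are no cusp forms of level one and small weight. In higher level the identity acquires a cuspidal term. For Heegner divisors of coprime fundamental discriminants this term is expressed in \cite{GKZ} through newforms of root number $-1$, which points to condition (4). Here we must deal with arbitrary CM points. Their conductors need not be prime to $N$ or to each other, and the primes dividing $N$ may be inert or ramified.

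The proof of Theorem \ref{theo:criterion} has three steps, and it needs no intersection multiplicities. Let $F$ be the real quadratic subfield of $K_1K_2$. The first step is to show that $z_1$ and $z_2$ meet as soon as some totally positive $t\in F$ of trace $1$ is represented by a certain lattice at all primes but one. The second step is to build from this lattice an incoherent Hilbert Eisenstein series, in the sense of Kudla \cite{Ku}. If the points do not meet, Li's positivity shows that its central derivative produces a nonzero cusp form of weight $6$ on $\Gamma_0(N)$. The level is $N$ whatever the conductors are. The third step is to unfold this cusp form to a toric period for $F$, as in \cite[Chapter III]{GKZ} and \cite{DPV}, and to apply the theorems of Waldspurger, Tunnell and Saito.

These steps occupy Sections \ref{sect:CM}, \ref{sect:Eis} and \ref{sect:toric}. In Section \ref{sect:levels} we compute the root numbers at the nine levels, construct disjoint CM points at all other levels, and prove Theorem \ref{theo:main} and Corollary \ref{cor:unit}.

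\section{Pairs of CM points and their supersingular reduction}\label{sect:CM}

\subsection{The quadratic space of a pair of CM points}
Let $z_1,z_2$ be CM points of $\Y_0(N)$ with discriminants $d_1,d_2$ and different CM fields $K_1,K_2\subset\bar\Q\subset\C$. Choose a member
$$
(A_i,C_i)=(\C/\Lambda_i,\ \Lambda_i'/\Lambda_i)
$$
of $z_i$, where $\Lambda_i\subset\Lambda_i'$ are lattices in $K_i$. By the main theorem of complex multiplication \cite[Theorem 5.4]{Sh},
\begin{equation}\label{eq:CM}
(\C/a\Lambda_i,\ a\Lambda_i'/a\Lambda_i)\in z_i\qquad\text{for every finite idele $a$ of $K_i$.}
\end{equation}
Put $E=K_1\otimes_\Q K_2$, $\delta_i=\sqrt{d_i}$ and $\delta=\delta_1\otimes\delta_2$. Then $E$ is a biquadratic CM field with real subfield $F=\Q(\delta)$. The quadratic character of $E/F$ is $\chi=\chi_1\circ\norm$. Here $\norm$ and $\tr$ denote the norm and trace from $F$ to $\Q$. A subscript $\ell$ denotes completion at a rational prime $\ell$, so that $F_\ell=F\otimes\Q_\ell$.

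Let $V=\Hom_\Q(K_1,K_2)$. For $x\in V$, let $Q(x)$ be the determinant of $x$ with respect to positively oriented bases of $\Lambda_1$ and $\Lambda_2$, and write $(x,y)=Q(x+y)-Q(x)-Q(y)$. Define
$$
L=\{x\in V:\ x\Lambda_1\subset\Lambda_2,\ x\Lambda_1'\subset\Lambda_2'\}.
$$
We can choose the oriented bases $e_i,f_i$ so that $\Lambda_i'=\Z\frac{e_i}N+\Z f_i$. Then
\begin{equation}\label{eq:L}
(L,Q)\cong\bigl(\kzxz{\Z}{\Z}{N\Z}{\Z},\det\bigr).
\end{equation}

The rule $(a\otimes b)x=b\circ x\circ\bar a$ makes $V$ a one-dimensional vector space over $E$, and the adjoint of $e\in E$ is $\bar e$. So there is a unique Hermitian form $H$ on $V$ with $(x,y)=\tr_{E/\Q}H(x,y)$. The $F$-quadratic form $Q_F(x)=H(x,x)$ satisfies $\tr Q_F=Q$. This is the space used in \cite[Section 3]{YY}. The lattice $L$ is in general not stable under $\OO_F$.

For invertible $x$ one has $(y,x)=Q(x)\Tr(x^{-1}y)$, where $\Tr$ is the trace of an endomorphism of $K_1$. Taking $y=\delta x=-\delta_2x\delta_1$, we get
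\begin{equation}\label{eq:angle}
\Tr(x^{-1}\delta_2x\,\delta_1)=m\Bigl(\frac{Q_F(x)}{Q(x)}\Bigr),\qquad\text{where}\quad m(t)=-2\tr(\delta t).
\end{equation}
The same identity holds in $V_\ell$.

\subsection{A criterion for meeting}
We say that $t\in F^\times$ is \emph{represented at $\ell$} if $t=uQ_F(x_\ell)$ for some $u\in\Z_\ell^\times$ and $x_\ell\in L_\ell$.

\begin{proposition}\label{prop:meet}
Let $t\in F$ be totally positive with $\tr t=1$.
\begin{enumerate}
\item There is a prime $p$, which splits neither in $K_1$ nor in $K_2$, at which $t$ is not represented.
\item If such a prime $p$ does not divide $N$, and $t$ is represented at every $\ell\ne p$, then $z_1$ and $z_2$ meet.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $m=m(t)$. Since $\tr t=1$, one has $m^2-4d_1d_2=-16d_1d_2\norm(t)<0$. So the form $d_1X^2+mXY+d_2Y^2$ is negative definite, and its Clifford algebra
$$
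B=\Q\langle\xi_1,\xi_2\rangle,\qquad \xi_1^2=d_1,\quad \xi_2^2=d_2,\quad \xi_1\xi_2+\xi_2\xi_1=m,
$$
is a definite quaternion algebra containing $K_1$ and $K_2$.

Suppose $t=uQ_F(x_\ell)$ with $u\in\Z_\ell^\times$ and $x_\ell\in L_\ell$. Taking traces gives $Q(x_\ell)=u^{-1}$. Hence $x_\ell$ maps $\Lambda_{1,\ell}$ onto $\Lambda_{2,\ell}$, and $\Lambda'_{1,\ell}$ onto $\Lambda'_{2,\ell}$. By (\ref{eq:angle}) there is an isomorphism
\begin{equation}\label{eq:split}
B_\ell\longrightarrow\End_{\Q_\ell}(K_{1,\ell}),\qquad \xi_1\mapsto\delta_1,\quad \xi_2\mapsto x_\ell^{-1}\delta_2x_\ell .
\end{equation}
So $B$ is split wherever $t$ is represented. As $B$ is definite, it ramifies at some prime $p$, and this prime cannot split in a quadratic subfield of $B$. This proves (1).

Under the hypotheses of (2), $B$ ramifies exactly at $p$ and $\infty$. Fix a place of $\bar\Q$ above $p$, and let $\bar A_i$ be the reduction of $A_i$. By Deuring's theorems, $\bar A_1$ and $\bar A_2$ are supersingular and isogenous, and $\End(\bar A_1)\otimes\Q\cong B$. By the Skolem--Noether theorem we can choose this isomorphism so that $\delta_1$ corresponds to $\xi_1$, and then find a quasi-isogeny $x:\bar A_1\to\bar A_2$ such that $x^{-1}\delta_2x$ corresponds to $\xi_2$.

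For $\ell\ne p$, the Tate module of $\bar A_i$ is $\Lambda_{i,\ell}$, so $x$ defines an element of $V_\ell$. Replacing $x_\ell$ by $x$ in (\ref{eq:split}) gives a second isomorphism, which agrees with the first on $\xi_1$. The two are therefore conjugate by some $a_\ell\in K_{1,\ell}^\times$:
$$
x^{-1}\delta_2x=a_\ell x_\ell^{-1}\delta_2x_\ell a_\ell^{-1}.
$$
Then $b_\ell=xa_\ell x_\ell^{-1}$ commutes with $\delta_2$, so $b_\ell\in K_{2,\ell}^\times$, and
\begin{equation}\label{eq:ab}
x(a_\ell\Lambda_{1,\ell})=b_\ell\Lambda_{2,\ell},\qquad x(a_\ell\Lambda'_{1,\ell})=b_\ell\Lambda'_{2,\ell}.
\end{equation}
For almost all $\ell$, (\ref{eq:ab}) already holds with $a_\ell=b_\ell=1$, and we make this choice. With $a_p=b_p=1$ we obtain finite ideles $a$ and $b$.

Let $P_1\in z_1$ and $P_2\in z_2$ be the pairs attached to $a$ and $b$ by (\ref{eq:CM}). Their elliptic curves are related to $A_1$ and $A_2$ by prime-to-$p$ quasi-isogenies. By (\ref{eq:ab}), $x$ gives a quasi-isogeny between their reductions which is an isomorphism on all prime-to-$p$ Tate modules and respects the subgroups of order $N$. For large $k$, the map $p^kx$ is then an isogeny of $p$-power degree, and it also respects these subgroups since $p\nmid N$. Such an isogeny between supersingular curves is a power of Frobenius followed by an isomorphism. So the reductions of $P_1$ and $P_2$ are conjugate over $\F_p$, and define the same closed point of $\Y_0(N)$.
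\end{proof}

\section{A Hilbert Eisenstein series and its central derivative}\label{sect:Eis}

\subsection{The Eisenstein series}
We refer to \cite{Ku}, \cite{KY} and \cite[Section 4]{BKY} for the standard facts on Weil representations and Eisenstein series used here. Let $\psi$ be the additive character of $\Q\backslash\A$ with $\psi_\infty(x)=e(x)=e^{2\pi ix}$, and let $\psi_F=\psi\circ\tr$. All additive measures are self-dual. Write $n(b)=\kzxz1b01$ and $w=\kzxz0{-1}10$. Let $I(s)$ be the space of smooth functions on $\GL_2(\A_F)$ with
$$
\Phi\bigl(\kzxz ab0d g\bigr)=\chi(d)\,|a/d|^{\frac{s+1}2}\,\Phi(g).
$$
Such a function is determined by its restriction to $\SL_2(\A_F)$. Note that $\chi=\chi_1\circ\norm$ is trivial on $\A^\times$.

Let $\omega$ be the Weil representation of $\SL_2(F_\ell)$ attached to $(V_\ell,Q_F)$ and $\psi_F$, and let $\phi_\ell$ be the characteristic function of $L_\ell$. Let $\Phi^0_\ell(g,s)\in I_\ell(s)$ be the section whose restriction to $\GL_2(\OO_{F,\ell})$ is independent of $s$ and which satisfies $\Phi_\ell^0(g,0)=\omega(g)\phi_\ell(0)$ on $\SL_2(F_\ell)$. We use its average
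$$
\Phi_\ell(g,s)=\int_{\Z_\ell^\times}\Phi^0_\ell\bigl(g\diag(u,1),s\bigr)\,du,
$$
where $\Z_\ell^\times$ has volume $1$. For almost all $\ell$ this is the normalized spherical section. Let $K_0(N)\subset\GL_2(\hat\Z)$ be the group of matrices which are upper triangular modulo $N$.

\begin{lemma}\label{lem:section}
The section $\Phi_\ell$ is right invariant under $K_0(N)_\ell$. There is a root of unity $\gamma_\ell$, equal to $1$ for almost all $\ell$, such that
$$
\Phi_\ell(wn(b),0)=\gamma_\ell\int_{\Z_\ell^\times}\int_{L_\ell}\psi_F\bigl(buQ_F(x)\bigr)\,dx\,du,\qquad b\in F_\ell .
$$
\end{lemma}

\begin{proof}
For $b\in\Q_\ell$, the element $n(b)$ acts by multiplication by $\psi(bQ(x))$. For $a\in\Z_\ell^\times$, the element $\diag(a,a^{-1})$ acts by $\phi(x)\mapsto\phi(ax)$. The element $w$ acts by $\gamma_\ell$ times the Fourier transform, where $\gamma_\ell$ is a Weil index. By (\ref{eq:L}), $Q$ is integral on $L$ and $NQ$ is integral on its dual. So $\phi_\ell$ is fixed by $n(\Z_\ell)$, by $wn(N\Z_\ell)w^{-1}$ and by the diagonal subgroup of $\SL_2(\Z_\ell)$. These generate $K_0(N)_\ell\cap\SL_2(\Z_\ell)$. Thus $\Phi_\ell$ is the average of $\Phi_\ell^0$ over all of $K_0(N)_\ell$. The formula follows from $wn(b)\diag(u,1)=\diag(1,u)\,wn(b/u)$ and $\chi(u)=1$, on replacing $u$ by $u^{-1}$.
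\end{proof}

At the two real places we take the standard section of weight one, and we let $\Phi$ be the product of all the local sections. With $P$ the upper triangular subgroup, the series
$$
\mathcal E(g,s)=\sum_{\gamma\in P(F)\backslash\GL_2(F)}\Phi(\gamma g,s)
$$
converges absolutely for $\Re s>1$. It continues meromorphically in $s$ and is holomorphic at $s=0$. Let $\mathcal E(\tau_1,\tau_2,s)$ be the corresponding function of weight $(1,1)$, and write $v_i=\operatorname{Im}\tau_i$. For $t\in F^\times$ with real conjugates $t_1,t_2$, its $t$-th Fourier term is
\begin{equation}\label{eq:Et}
\mathcal E_t(\tau_1,\tau_2,s)=W_{t_1}(\tau_1,s)\,W_{t_2}(\tau_2,s)\prod_\ell W_{t,\ell}(s),
\end{equation}
where
$$
W_{t,\ell}(s)=\int_{F_\ell}\Phi_\ell(wn(b),s)\psi_F(-tb)\,db,\qquad
W_r(\tau,s)=v^{\frac s2}\int_\R\frac{e(-rb)\,db}{(\tau+b)|\tau+b|^s}.
$$

\subsection{Whittaker functions}
For $t\in F^\times$ and $r\in\R^\times$ these local functions are entire in $s$. For $\ell$ outside a finite set $S_0$ independent of $t$, one has $\gamma_\ell=1$ and
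\begin{equation}\label{eq:unram}
W_{t,\ell}(s)=\prod_{\mathfrak l\mid\ell}L_{\mathfrak l}(s+1,\chi)^{-1}\sum_{k=0}^{\ord_{\mathfrak l}t}\bigl(\chi(\mathfrak l)\norm(\mathfrak l)^{-s}\bigr)^k .
\end{equation}
At the real places one has (see \cite[Proposition 2.6]{KRY})
\begin{equation}\label{eq:arch}
\begin{aligned}
&W_r(\tau,0)=-2\pi i\,e(r\tau)&&\text{if } r>0,\\
&W_r(\tau,0)=0,\quad W_r'(\tau,0)=-\pi i\,\beta(4\pi|r|v)\,e(r\tau)&&\text{if } r<0.
\end{aligned}
\end{equation}
Here $\beta(y)=\int_1^\infty e^{-yr}\,dr/r$, and the prime denotes the derivative in $s$.

\begin{lemma}\label{lem:b}
Let $t\in F^\times$. Then $W_{t,\ell}(0)\ne0$ if and only if $t$ is represented at $\ell$. The product $\prod_\ell W_{t,\ell}(s)$ continues holomorphically to $s=0$, where its order of vanishing is at least the number of primes at which $t$ is not represented. Its value there is $b(t)\prod_\ell\gamma_\ell$, where
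\begin{enumerate}
\item $b(t)\ge0$, and $b(t)>0$ if $t$ is represented at every prime;
\item $b(t)$ is supported on a fractional ideal of $F$, and $b(t)\ll_\varepsilon|\norm(t)|^\varepsilon$ for every $\varepsilon>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For all $s$, the function $W_{t,\ell}(s)$ is given by the integral over any sufficiently large lattice in $F_\ell$. By Lemma \ref{lem:section} and Fourier inversion, $W_{t,\ell}(0)=\gamma_\ell\mu_\ell(t)$. Here $\mu_\ell(t)$ is the density at $t$ of the image of $dx\,du$ under the map
$$
L_\ell\times\Z_\ell^\times\longrightarrow F_\ell,\qquad (x,u)\mapsto uQ_F(x).
$$
The form $Q_F$ is a fixed nonzero multiple of the norm from $E$ to $F$, so this map is a submersion over $F_\ell^\times$. Hence $\mu_\ell(t)\ge0$, with strict inequality exactly when $t$ is in the image. At a prime $\mathfrak l$ of $F$, the density of a norm form on a lattice is bounded if $\mathfrak l$ does not split in $E$, and is $O(1+|\ord_{\mathfrak l}t|)$ if it does. So $\mu_\ell(t)\ll\prod_{\mathfrak l\mid\ell}(1+|\ord_{\mathfrak l}t|)$ for $\ell\in S_0$.

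By (\ref{eq:unram}), the product over all $\ell$ equals $L^S(s+1,\chi)^{-1}\prod_{\ell\in S}W_{t,\ell}(s)$ for every sufficiently large finite set $S$. Since $L(1,\chi)=L(1,\chi_1)L(1,\chi_2)>0$, all the claims follow, using the divisor bound for (2).
\end{proof}

\subsection{A nonzero cusp form of weight six}
Let $R_k=2i\,\partial/\partial\tau_k+1/v_k$, for $k=1,2$, be the Maass raising operators in weight one. Define
$$
G_s(\tau)=(R_1R_2\mathcal E)(\tau,\tau,s),\qquad G=\frac{\partial G_s}{\partial s}\Big|_{s=0}.
$$
By Lemma \ref{lem:section}, these functions have weight $6$ for $\Gamma_0(N)$. They have moderate growth, locally uniformly in $s$ away from the poles.

\begin{proposition}\label{prop:nonzero}
Under the hypotheses of Theorem \ref{theo:criterion}, the function $G$ is not orthogonal to $S_6(\Gamma_0(N))$ for the Petersson product.
\end{proposition}

\begin{proof}
At each cusp, the constant term of $\mathcal E'(\tau_1,\tau_2,0)$ has the form $c_0+c_1\log(v_1v_2)$, and the rest of the expansion decays exponentially along the diagonal, together with its derivatives. So $G=O(v^{-2}\log v)$ at each cusp. It follows that $G(u+iv)=O(v^{-4}\log(1/v))$ as $v\to0$, uniformly in $u$. We can therefore unfold the Petersson product of $G$ with the first Poincar\'e series in $S_6(\Gamma_0(N))$. It suffices to prove that
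$$
I=\int_0^\infty\int_0^1G(u+iv)\,\overline{e(u+iv)}\,v^4\,du\,dv\ne0 .
$$
Only the Fourier terms with $\tr t=1$ contribute to $I$.

Let $t$ be totally positive of trace $1$, and let $p$ be as in Proposition \ref{prop:meet}(1). By hypothesis $p\nmid N$. Since $z_1$ and $z_2$ do not meet, Proposition \ref{prop:meet}(2) gives a second prime at which $t$ is not represented. By Lemma \ref{lem:b}, $\mathcal E_t$ vanishes to order at least two at $s=0$, so it does not contribute.

Every other $t$ of trace $1$ has one conjugate $\kappa=\kappa(t)>1$ and one conjugate $1-\kappa<0$. If $t_1=\kappa$, then (\ref{eq:Et}), (\ref{eq:arch}) and Lemma \ref{lem:b} give
$$
\mathcal E_t'(\tau_1,\tau_2,0)=c\,b(t)\,\beta\bigl(4\pi(\kappa-1)v_2\bigr)\,e(t_1\tau_1+t_2\tau_2),\qquad c=-2\pi^2\prod_\ell\gamma_\ell .
$$
If $t_2=\kappa$, the same formula holds with $v_1$ in place of $v_2$, and with the same $c$. Put $y=4\pi v$. The raising operator sends $h(y)e(r\tau)$ to $4\pi\bigl(\frac{dh}{dy}+(\frac1y-r)h\bigr)e(r\tau)$. So $t$ contributes $(4\pi)^{-3}c\,b(t)J(\kappa)$ to $I$, where
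$$
J(\kappa)=\int_0^\infty\Bigl(\frac1y-\kappa\Bigr)\Bigl(\frac{dh}{dy}+\Bigl(\frac1y+\kappa-1\Bigr)h\Bigr)e^{-y}y^4\,dy,\qquad h(y)=\beta((\kappa-1)y).
$$
Rescaling $y$ by $\kappa-1$ shows that the integral of the absolute value is $O(\kappa^{-3})$ as $\kappa\to\infty$. The elements of trace $1$ in a fractional ideal form an arithmetic progression. By Lemma \ref{lem:b}(2) we may therefore integrate term by term:
\begin{equation}\label{eq:I}
I=(4\pi)^{-3}c\sum_{\tr t=1,\ \norm(t)<0}b(t)J(\kappa(t)).
\end{equation}

To compute $J$, write $h(y)=\int_\kappa^\infty e^{-(a-1)y}\frac{da}{a-1}$. With $z=\kappa/a$ one has
$$
\int_0^\infty\Bigl(\frac1y-\kappa\Bigr)\Bigl(\frac1y+\kappa-a\Bigr)e^{-ay}y^4\,dy=-\frac4{a^3}(1-6z+6z^2).
$$
Now $1-6z+6z^2$ is half the second derivative of $z^2(1-z)^2$. Integrating by parts twice, we find
$$
J(\kappa)=-4\int_0^1(1-6z+6z^2)\frac{z^2\,dz}{\kappa^2(\kappa-z)}=-4\int_0^1\frac{z^2(1-z)^2}{(\kappa-z)^3}\,dz<0 .
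$$
Thus no term of the sum in (\ref{eq:I}) is positive. Finally, by (\ref{eq:L}) there is $x_0\in L$ with $Q(x_0)=1$. The element $t_0=Q_F(x_0)$ has trace $1$ and is represented at every prime. So $b(t_0)>0$, and $\norm(t_0)<0$ by Proposition \ref{prop:meet}(1). Hence $I\ne0$.
\end{proof}

\section{Toric periods and the proof of Theorem \ref{theo:criterion}}\label{sect:toric}

Fix an embedding of $F$ in $M_2(\Q)$, and let $T\subset\GL_2$ be the torus with $T(\Q)=F^\times$. For a cusp form $\varphi$ on $\PGL_2(\A)$, put
$$
\mathcal P_\chi(\varphi)=\int_{\A^\times T(\Q)\backslash T(\A)}\varphi(a)\chi(a)\,da .
$$
The character of $F/\Q$ is $\chi_1\chi_2$, and the representation induced from $\chi$ is $\chi_1\oplus\chi_2$. In this case the theorems of Waldspurger \cite{Wa}, Tunnell \cite{Tu} and Saito \cite{Sa} give the following; see also \cite[Section 1.4]{YZZ}. All $\epsilon$-factors are taken at $s=1/2$, and are equal to $\pm1$.

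\begin{theorem}[Waldspurger, Tunnell, Saito]\label{theo:W}
Let $\pi$ be a cuspidal automorphic representation of $\PGL_2(\A)$ on which $\mathcal P_\chi$ is not identically zero. Then
$$
L(\tfrac12,\pi\otimes\chi_1)\,L(\tfrac12,\pi\otimes\chi_2)\ne0,
$$
and $\epsilon(\pi_v\otimes\chi_{1,v})\,\epsilon(\pi_v\otimes\chi_{2,v})=\chi_{1,v}(-1)\chi_{2,v}(-1)$ for every place $v$ of $\Q$.
\end{theorem}

\begin{lemma}\label{lem:unfold}
Let $g\in S_6(\Gamma_0(N))$, and assume that its adelic lift $\varphi$ lies in an irreducible representation $\pi$ on which $\mathcal P_\chi$ vanishes. Then $\langle G,g\rangle=0$.
\end{lemma}

\begin{proof}
The operator $R_1R_2$ changes only the archimedean sections. So $R_1R_2\mathcal E$ is the Eisenstein series of a section $\tilde\Phi\in I(s)$ of weight $(3,3)$. Its restriction to $\GL_2(\A)$ is invariant under the center and under $K_0(N)$, and is thus the adelic lift of $G_s$. Let $\Re s>1$. The series of absolute values has moderate growth and $\varphi$ decays rapidly, so we can unfold $\langle G_s,g\rangle$.

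The group $\GL_2(\Q)$ has two orbits on $P(F)\backslash\GL_2(F)=\PP^1(F)$. The orbit $\PP^1(\Q)$ gives an Eisenstein series on $\GL_2(\A)$, which is orthogonal to $\varphi$. The other orbit has a representative $\gamma_0$ with stabilizer $T(\Q)$. For $a\in T(\A)=\A_F^\times$, the matrix $\gamma_0a\gamma_0^{-1}$ is upper triangular, and its diagonal entries are $a$ and its conjugate. These have the same idelic norm and the same value of $\chi$. So $\tilde\Phi(\gamma_0ah,s)=\chi(a)\tilde\Phi(\gamma_0h,s)$, and $\langle G_s,g\rangle$ is a constant multiple of
$$
\int_{T(\A)\backslash\GL_2(\A)}\tilde\Phi(\gamma_0h,s)\,\overline{\mathcal P_\chi(\pi(h)\varphi)}\,dh=0 .
$$
By analytic continuation, $\langle G_s,g\rangle$ vanishes near $s=0$. Differentiating gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:criterion}]
The space $S_6(\Gamma_0(N))$ is spanned by forms lying in the representations attached to the newforms of level dividing $N$. By Proposition \ref{prop:nonzero} and Lemma \ref{lem:unfold}, there is such a newform $f$ on whose representation $\pi$ the period $\mathcal P_\chi$ does not vanish. Theorem \ref{theo:W} gives the nonvanishing of the two central values. In particular $\epsilon(\pi\otimes\chi_1)=1$.

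It remains to find the root number of $f$. Put
$$
\sigma_{i,v}=\epsilon(\pi_v)\,\epsilon(\pi_v\otimes\chi_{i,v})\,\chi_{i,v}(-1).
$$
Theorem \ref{theo:W} says that $\sigma_{1,v}=\sigma_{2,v}$ for all $v$. If $p\nmid N$, then $\pi_p$ is an unramified principal series, so $\epsilon(\pi_p)=1$ and $\epsilon(\pi_p\otimes\chi_{1,p})=\chi_{1,p}(-1)$. Hence $\sigma_{1,p}=1$. If $p\mid N$, then $\chi_{i,p}$ is trivial for some $i$, and again $\sigma_{1,p}=\sigma_{2,p}=1$. At infinity, $\pi_\infty$ is isomorphic to its twist by the sign character, so $\sigma_{1,\infty}=-1$. The product over all places is $\epsilon(\pi)\epsilon(\pi\otimes\chi_1)=-1$. Therefore $\epsilon(\pi)=-1$.
\end{proof}

\section{The classification of levels}\label{sect:levels}

Throughout this section $\mathcal N=\{1,2,3,4,5,6,8,9,12\}$. This set is closed under taking divisors.

\subsection{The nine levels}

\begin{lemma}\label{lem:signs}
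Every newform in $S_6(\Gamma_0(N))$ with $N\in\mathcal N$ has root number $+1$.
\end{lemma}

\begin{proof}
The dimension formula gives
$$
\begin{array}{c|ccccccccc}
N&1&2&3&4&5&6&8&9&12\\ \hline
\dim S_6(\Gamma_0(N))&0&0&1&1&1&3&3&3&7\\
\dim S_6^{\rm new}(\Gamma_0(N))&0&0&1&1&1&1&1&1&0
\end{array}
$$
For a form $g$ of weight $k$, let $\iota g(\tau)=i^kN^{-k/2}\tau^{-k}g(-1/(N\tau))$. The involution $\iota$ is multiplicative, preserves positivity on the imaginary axis, and acts on a newform of level $N$ by its root number. For $N=3$ and $4$, the newforms $\eta(\tau)^6\eta(3\tau)^6$ and $\eta(2\tau)^{12}$ are positive on the imaginary axis, so they are fixed by $\iota$.

For $N=5,6,8,9$, the respective cusp forms of weight $4$
$$
\eta(\tau)^4\eta(5\tau)^4,\qquad \bigl(\eta(\tau)\eta(2\tau)\eta(3\tau)\eta(6\tau)\bigr)^2,\qquad \eta(2\tau)^4\eta(4\tau)^4,\qquad \eta(3\tau)^8
$$
are fixed by $\iota$. Since $X_0(N)$ has genus zero, residues identify $M_2(\Gamma_0(N))$ with the space of complex divisors of degree zero on the cusps, and $\iota$ corresponds to minus the Fricke involution. The Fricke involution interchanges one pair of cusps for $N=5$, and two pairs for $N=6,8,9$. Multiplying by the form of weight $4$, we see that the $\iota$-fixed part of $S_6(\Gamma_0(N))$ has dimension at least $1$ for $N=5$, and at least $2$ for $N=6,8,9$. This settles $N=5$. In the other three cases the oldforms are the sum of two lines interchanged by $\iota$. They contribute only one fixed dimension, so the newform is fixed.
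\end{proof}

\begin{lemma}\label{lem:ss}
If $N\in\mathcal N$ and $p\mid N$, then $\Y_0(N)$ has exactly one supersingular point over $\bar\F_p$.
\end{lemma}

\begin{proof}
Write $N=p^kM$ with $p\nmid M$. As $p\le5$, there is only one supersingular curve $A$ over $\bar\F_p$. It has only one subgroup scheme of order $p^k$. So we need $\operatorname{Aut}(A)$ to be transitive on the cyclic subgroups of order $M$. If $M>1$, then $(p,M)$ is $(2,3)$, $(3,4)$ or $(3,2)$.

For $p=2$, the group $\operatorname{Aut}(A)$ acts on $A[3]$ as $\SL_2(\F_3)$. For $p=3$, the group $\operatorname{Aut}(A)/\{\pm1\}$ has order $6$. It acts freely on the six cyclic subgroups of order $4$, because $X^2+1$ and $X^2\pm X+1$ have no roots modulo $4$. So it is transitive on them, and hence on the subgroups of order $2$.
\end{proof}

\subsection{Disjoint CM points at the other levels}
Let $r$ and $d<0$ be integers with $d\equiv r^2\pmod{4N}$, and put $\alpha=(r+\sqrt d)/2$. The kernel of $\alpha$ on $\C/\Z[\alpha]$ is cyclic of order $(r^2-d)/4$. Its subgroup of order $N$ defines a CM point $z(r,d)$ of $\Y_0(N)$. The following condition is the one which appears in the intersection formula of \cite{GKZ}.

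\begin{lemma}\label{lem:necessary}
If $z(r_1,d_1)$ and $z(r_2,d_2)$ meet, then there is an integer $x\equiv r_1r_2\pmod{2N}$ with $x^2\le d_1d_2$.
\end{lemma}

\begin{proof}
Let $(A,C)$ over $\bar\F_p$ be a common point of the two closures. Then $A$ has endomorphisms $\alpha_i$ of trace $r_i$ and degree $(r_i^2-d_i)/4$ which kill $C$. The degrees of $\alpha_1$, $\alpha_2$ and $\alpha_1+\alpha_2$ are all divisible by $N$. So the bilinear form attached to the degree satisfies $(\alpha_1,\alpha_2)=Nk$ for some $k\in\Z$. The elements $y_i=2\alpha_i-r_i$ have degree $|d_i|$, and $(y_1,y_2)=4Nk-2r_1r_2$. The Cauchy--Schwarz inequality gives $(r_1r_2-2Nk)^2\le d_1d_2$.
\end{proof}

\begin{proposition}\label{prop:disjoint}
Every $N\notin\mathcal N$ has a divisor $M$ such that $\Y_0(M)$ contains two CM points with different CM fields which do not meet, and such that each prime dividing $M$ splits in one of the two fields.
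\end{proposition}

\begin{proof}
Every $N\notin\mathcal N$ has a divisor $M$ which is either a prime $\ge7$ or one of $10$, $15$, $16$, $18$, $24$, $25$, $27$. We find $(r_1,d_1)$ and $(r_2,d_2)$, with $d_i\equiv r_i^2\pmod{4M}$, such that
\begin{equation}\label{eq:conditions}
d_1d_2\text{ is not a square},\qquad \gcd(r_1,r_2,M)=1,\qquad x^2>d_1d_2,
\end{equation}
where $x$ is the distance from $r_1r_2$ to $2M\Z$. This suffices. The first condition makes the fields different. The second gives the splitting, since a prime dividing $M$ but not $r_i$ splits in $\Q(\sqrt{d_i})$. By Lemma \ref{lem:necessary}, the third shows that the points $z(r_i,d_i)$ do not meet.

Let $M\ge31$ be a prime other than $41$. There are two positive integers $r_1\ne r_2$ with $3M<r_i^2<4M$. For $M\ge59$ this holds because $(2-\sqrt3)\sqrt M>2$. For $M=31,37,43,47,53$ one can take $(10,11)$, $(11,12)$, $(12,13)$, $(12,13)$, $(13,14)$. Put $d_i=r_i^2-4M$. Then $3M<r_1r_2<4M$, and
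$$
(r_1r_2-2M)^2>M^2>d_1d_2,\qquad (4M-r_1r_2)^2-d_1d_2=4M(r_1-r_2)^2>0 .
$$
So $x^2>d_1d_2$, and clearly $M\nmid r_1$. The numbers $\alpha_i=(r_i+\sqrt{d_i})/2$ have prime norm $M$ and distinct arguments in $(0,\pi/6)$. If they were in the same field, then $\alpha_2/\alpha_1$ or $\alpha_2/\bar\alpha_1$ would be a unit of this field with a nonzero argument in $(-\pi/3,\pi/3)$. There is no such unit, so (\ref{eq:conditions}) holds.

The remaining values of $M$ are covered by the following table.
$$
\begin{array}{c|c|c|c|c}
M&(r_1,d_1)&(r_2,d_2)&x&d_1d_2\\ \hline
7&(5,-3)&(7,-7)&7&21\\
10&(6,-4)&(5,-15)&10&60\\
11&(6,-8)&(9,-7)&10&56\\
13&(7,-3)&(6,-16)&10&48\\
15&(7,-11)&(15,-15)&15&165\\
16&(7,-15)&(11,-7)&13&105\\
17&(8,-4)&(7,-19)&12&76\\
18&(8,-8)&(7,-23)&16&184\\
19&(15,-3)&(12,-8)&10&24\\
23&(9,-11)&(8,-28)&20&308\\
24&(9,-15)&(8,-32)&24&480\\
25&(9,-19)&(14,-4)&24&76\\
27&(10,-8)&(9,-27)&18&216\\
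29&(10,-16)&(9,-35)&26&560\\
41&(12,-20)&(11,-43)&32&860
\end{array}
$$
Each row satisfies (\ref{eq:conditions}).
\end{proof}

\subsection{Proof of Theorem \ref{theo:main} and Corollary \ref{cor:unit}}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Assume (1). Then (4) holds by Lemma \ref{lem:signs}. To prove (2), let $z_1,z_2$ be CM points with different CM fields. If some $p\mid N$ splits in neither field, then both points have supersingular reduction at $p$, and they meet by Lemma \ref{lem:ss}. Otherwise they meet by Theorem \ref{theo:criterion} and (4).

Assume that (1) fails, and take $M\mid N$ and two points of $\Y_0(M)$ as in Proposition \ref{prop:disjoint}. Theorem \ref{theo:criterion} at level $M$ shows that (4) fails. Any lifts of the two points under $\Y_0(N)\to\Y_0(M)$ have disjoint closures, so (2) fails. Thus (1), (2) and (4) are equivalent.

If $z_1$ and $z_2$ meet in characteristic $p$, then one factor of $\Res_\Psi(z_1,z_2)$ vanishes modulo a prime above $p$, and so $p\mid\Res_\Psi(z_1,z_2)$. If they do not meet, then their ideals in $R_N$ are comaximal. There is then a function $\Psi\in R_N$ equal to $1$ on $z_1$ and to $0$ on $z_2$, and its resultant is $1$. So (2) and (3) are equivalent.
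\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:unit}]
The point $P_i$ is defined over the ring class field of discriminant $d_i$, which is Galois over $\Q$ and unramified at the primes not dividing $d_i$. As $(d_1,d_2)=1$, the two ring class fields intersect in $\Q$ by Minkowski's theorem. So the CM fields are different, and $\Gal(\bar\Q/\Q)$ is transitive on $z_1\times z_2$. All the factors of $\Res_\Psi(z_1,z_2)$ are therefore conjugate. If one of them were a unit, the resultant would be $\pm1$, contrary to Theorem \ref{theo:main}.
\end{proof}

\begin{remark}
For $N=1$, Theorem \ref{theo:Li} is stronger than Theorem \ref{theo:main} in two respects. It allows equal CM fields, and it treats each individual difference when the discriminants have a common factor. We do not prove these refinements for $N>1$. In the first case $F$ is no longer a field. In the second case one would have to give up the average over $u$ in the definition of $\Phi_\ell$, and other quadratic twists of $\pi$ would enter Lemma \ref{lem:unfold}.
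\end{remark}

\end{document}
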